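\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cop}{cop}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Oh}{\mathcal{O}}
\let\le\leqslant
\let\ge\geqslant

\title[Cop number and vertex cover number]{A short proof that the cop number \\ is sublinear in the vertex cover number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bose, Esperet, Hodor, Joret, Micek, and Rambaud (2026) proved that $x/2^{(1-o(1))\sqrt{\log x}}$ cops can catch a robber in any connected graph with a vertex cover of size $x$. We give a short, self-contained proof of this theorem in its general form, where deleting $x$ vertices leaves components of small diameter and cop number. A greedy assignment of random cops, analyzed with one potential function, replaces Hall's theorem and the Chernoff bounds. For vertex covers, the proof gives the slightly better bound $\Oh(x\log x/2^{\sqrt{\log x}})$.
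\end{abstract}

\maketitle

\section{Introduction}

The \emph{cops and robber game} goes back to Quilliot~\cite{Qui78} and to Nowakowski and Winkler~\cite{NW83}, and its version with several cops to Aigner and Fromme~\cite{AF84}. It is played with full information on a finite connected graph $G$. In step $0$ each cop picks a vertex, after which the robber picks one. Every later step consists of a move of the cops followed by a move of the robber, in which each of them may cross one edge or stand still. Cops may share a vertex, and the robber is \emph{caught} as soon as he shares a vertex with a cop. The least number of cops that can force a capture is the \emph{cop number} $\cop(G)$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

Meyniel conjectured that $\Oh(\sqrt n)$ cops suffice when $G$ has $n$ vertices (see~\cite{Fra87}). For many years the record was the bound $n/2^{(1-o(1))\sqrt{\log n}}$ of Lu and Peng~\cite{LP12} and Scott and Sudakov~\cite{SS11}, also proved by Frieze, Krivelevich, and Loh~\cite{FKL12}. Very recently, Erde~\cite{Erde26} obtained $\Oh(n^{3/4}\ln n)$ by an information-theoretic argument, and he reports that Geneson found essentially the same bound independently.

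These bounds depend on the number of vertices, which can be arbitrarily large compared with the \emph{vertex cover number} $\vc(G)$, the least size of a set of vertices meeting all edges. Gahlawat and Zehavi~\cite{GZ23} showed that $\cop(G)\le \vc(G)/3+1$. Bose, Esperet, Hodor, Joret, Micek, and Rambaud~\cite[Theorem~1]{BEHJMR} then proved the first sublinear bound, $\vc(G)/2^{(1-o(1))\sqrt{\log\vc(G)}}$. Our purpose is to give a simpler proof of their result, which comes out in the following explicit form.

\begin{theorem}\label{thm:vc}
If $G$ is a connected graph with $\vc(G)=x\ge2$, then
\[
\cop(G)\le 1+2^{7}\cdot\frac{x\log x}{2^{\sqrt{\log x}}}.
\]
\end{theorem}

Like the original proof, ours works in a wider setting. Call $X\subseteq V(G)$ a \emph{$(d,p)$-cover} of $G$ if every component of $G-X$, viewed as a graph on its own, has diameter less than $d$ and cop number at most $p$. A vertex cover is a $(1,1)$-cover, so Theorem~\ref{thm:vc} is a special case of the next statement.

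\begin{theorem}\label{thm:main}
Let $d,p\ge1$ and $x\ge2$ be integers. If a connected graph $G$ has a $(d,p)$-cover of size at most $x$, then
\[
\cop(G)\le p+2^{2d+5}\cdot\frac{x\log x}{2^{\sqrt{\log x}}}.
\]
\end{theorem}

This implies the general bound of~\cite[Theorem~2]{BEHJMR}, namely
\[
\cop(G)\le p+x\cdot 2^{-\sqrt{\log x-\Oh((\sqrt{\log x}+\log d)(\log\log x+d))}}.
\]
Indeed, with $\lambda=\sqrt{\log x}$ and $a=\log\log x+2d+5$, our bound reads $p+x\cdot2^{-(\lambda-a)}$, and $\lambda-a\ge\sqrt{\lambda^2-2a\lambda}$ whenever the root is defined. In particular, for $d=o(\sqrt{\log x})$ we get $\cop(G)\le p+x\cdot 2^{-(1-o(1))\sqrt{\log x}}$.

We keep the outline of~\cite{BEHJMR}. One first deletes parts of the cover that are cheap to guard, as Frankl~\cite{Fra87} did with geodesics. One then places cops at random and tracks the robber over time intervals of doubling length, as in~\cite{LP12,SS11,FKL12}. The ideas of guarding balls that grow quickly in the cover, and of using the times $2^i+d$, are from~\cite{BEHJMR}. The simplification comes from three changes.
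\begin{enumerate}
\item In~\cite{BEHJMR}, each time scale has its own random team, prepared by Chernoff bounds and a union bound over all subsets of the cover. It is routed by Hall's theorem after a maximal non-expanding set has been split off. We use a single team and assign its members greedily, and the analysis is one computation of an expectation.
\item We track the \emph{next} vertex of the cover that the robber will visit. This removes the need to follow him through the components and to control their neighborhoods.
\item One strategy guards both geodesics and balls, with no rotating patrols.
\end{enumerate}
No result about the game is used without proof.

\section{A single reduction}

Let $G$ be a connected graph. We write $\dist$ for the distance in $G$, call a shortest path a \emph{geodesic}, and let $r_t$ be the position of the robber at the end of step $t$. For $X,A\subseteq V(G)$, let $B_X(A,s)$ be the set of vertices \emph{of $X$} at distance at most $s$ from some vertex of $A$, and put $B_X(v,s)=B_X(\{v\},s)$.

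A team of cops \emph{guards} $Y\subseteq V(G)$ if, from some fixed step on, a robber who ends a step in $Y$ is caught no later than the next move of the cops. The following fact is standard.

\begin{observation}\label{obs:delete}
If $q$ cops can guard $Y$ and every component of $G-Y$ has cop number at most $c$, then $\cop(G)\le q+c$. In particular, $\cop(G)\le p+|X|$ for every $(d,p)$-cover $X$.
\end{observation}

\begin{proof}
The guards eventually confine the robber to one component $H$ of $G-Y$. The other cops then walk to the initial positions of a winning strategy for $H$ and follow it. For the last assertion, guard $X$ by occupying it.
\end{proof}

Aigner and Fromme~\cite{AF84} guard a geodesic by following a shadow of the robber on it. We apply their idea to many geodesics with a common end. The point is that shadows resting at this end do not need cops of their own.

\begin{lemma}\label{lem:shadows}
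Let $v\in V(G)$ and $W\subseteq V(G)$, and for each $w\in W$ let $P_w$ be a geodesic from $v$ to $w$. Let $K$ be a positive integer such that, for every $r\in V(G)$, at most $K$ vertices $w\in W$ satisfy $\dist(r,w)<\dist(v,w)$. Then $2K$ cops can guard $\bigcup_{w\in W}V(P_w)$.
\end{lemma}

\begin{proof}
Each path $P_w$ carries a \emph{shadow}. It starts at $v$, and in step $t\ge1$ it moves to the vertex of $P_w$ whose distance from $v$ is
\[
\min\bigl\{t,\ \max\{0,\ \dist(v,w)-\dist(r_{t-1},w)\}\bigr\}.
\]
A shadow crosses at most one edge per step, and by hypothesis at most $K$ shadows are away from $v$ at any time.

The cops start at $v$. Each shadow away from $v$ is accompanied by its own cop, who is released when the shadow returns, and all other cops wait at $v$. This is possible because at least $K$ cops are waiting before each step and at most $K$ shadows leave $v$ during it. Thus every shadow, at $v$ or elsewhere, always shares its vertex with a cop. Finally, if $r_{t-1}\in V(P_w)$ and $t\ge\dist(v,w)$, then the displayed quantity equals $\dist(v,r_{t-1})$, so in step $t$ the shadow moves onto the robber.
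\end{proof}

\begin{lemma}\label{lem:reduce}
Let $X$ be a $(d,p)$-cover of $G$ and let $k$ be a positive integer. Suppose that no nonempty $Y\subseteq X$ can be guarded by at most $|Y|/k$ cops. Then $G$ has diameter less than $2k(d+1)$, and $|B_X(v,s)|\le(2k)^s$ for all $v\in V(G)$ and all integers $s\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shadows} with $|W|=K=1$, two cops can guard any geodesic $P$, so $|V(P)\cap X|<2k$. Any $d+1$ consecutive vertices of $P$ include a vertex of $X$, as the components of $G-X$ have diameter less than $d$. Hence $P$ has fewer than $2k(d+1)$ vertices.

We prove the second assertion by induction on $s$, the case $s=0$ being clear. Let $s\ge1$ and $W=B_X(v,s)$. Every $w\in W$ with $\dist(r,w)<\dist(v,w)$ lies in $B_X(r,s-1)$, so Lemma~\ref{lem:shadows} applies with $K=(2k)^{s-1}$. Thus $2K$ cops can guard $W$, and so $|W|\le2Kk=(2k)^s$.
\end{proof}

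\section{Proof of the main result}

It remains to catch the robber when the diameter is small and balls of small radius contain few vertices of $X$. Here is the idea. We keep a set $A$ of candidates for the first vertex of $X$ that the robber visits after a certain deadline. If few vertices of $X$ are close to $A$, we can roughly double the deadline while enlarging $A$ only moderately. If many are, then a random cop has a good chance of being close enough to occupy a candidate in time, which removes it from $A$. We go on until no candidate is left.

\begin{lemma}\label{lem:greedy}
Let $d,p,k,m,L$ be positive integers, let $G$ be a connected graph of diameter at most $2^L$, and let $X$ be a $(d,p)$-cover of $G$ of size $n>k^{L+1}m$. If $|B_X(v,2d+1)|\le m$ for every $v\in X$, then
\[
\cop(G)\le p+\left\lceil\frac{2n\ln n}{k}\right\rceil.
\]
\end{lemma}

\begin{proof}
Let $N=\lceil 2n\ln n/k\rceil$, and let $t_i=2^i+d$ for $i\ge0$.

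\medskip\noindent\textbf{Assigning targets.}
Given positions $c_1,\dots,c_N\in X$ of $N$ cops and a vertex $v\in X$, consider the following procedure. Start with $A=B_X(v,2d+1)$ and $i=0$, and for $j=1,\dots,N$ in turn perform these two operations.
\begin{enumerate}[label=(\alph*)]
\item\label{op:grow} While $A\ne\emptyset$ and $|B_X(A,t_i)|\le k|A|$, replace $(A,i)$ by $(B_X(A,t_i),\,i+1)$.
\item\label{op:assign} If $c_j\in B_X(A,t_i)$, take the first vertex of $A$ (in a fixed order of $X$) at distance at most $t_i$ from $c_j$, make it the \emph{target} of cop $j$, and delete it from $A$.
\end{enumerate}
The potential
\[
\Phi=|A|/k^i
\]
is initially at most $m$ and never increases. It follows that $i$ never exceeds $L$: by the bound on the diameter, passing from $L$ to $L+1$ would give $A=X$ and $\Phi=n/k^{L+1}>m$. In particular, the loop in~\ref{op:grow} always stops.

\medskip\noindent\textbf{Choosing the positions.}
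Fix $v$, and choose $c_1,\dots,c_N$ independently and uniformly from $X$. When~\ref{op:assign} is reached for cop $j$, the pair $(A,i)$ is determined by $c_1,\dots,c_{j-1}$, and $|B_X(A,t_i)|\ge k|A|$ (also if $A$ is empty). So, conditionally on $c_1,\dots,c_{j-1}$, a vertex of $A$ is deleted with probability at least $k|A|/n$, and the expected decrease of $\Phi$ in~\ref{op:assign} is at least $(k/n)\Phi$. The final value of $\Phi$ therefore has expectation at most
\[
m(1-k/n)^N\le m e^{-kN/n}\le m/n^2.
\]
If $A\ne\emptyset$ then $\Phi\ge k^{-L}$. Hence the procedure ends with $A\ne\emptyset$ with probability at most $k^Lm/n^2<1/n$. As there are $n$ choices of $v$, we can fix $c_1,\dots,c_N$ so that the procedure ends with $A=\emptyset$ for every $v\in X$.

\medskip\noindent\textbf{Catching the robber.}
Place $N$ cops on $c_1,\dots,c_N$, and $p$ further cops anywhere. Whenever the robber is in a component of $G-X$, these $p$ cops walk to the initial positions of a winning strategy for that component and follow it for as long as he stays there. A robber who is never caught must therefore be in $X$ at infinitely many steps. The $N$ cops wait until he first ends a step on a vertex $v\in X$, and we renumber the steps so that this is step $0$. They compute all the targets for $v$ at once. Each cop with a target then walks to it along a geodesic and stays there.

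Suppose that the robber is never caught. For $i\ge0$, let $z_i$ be the first term of the sequence $r_{t_i},r_{t_i+1},\dots$ that lies in $X$. The terms before it, if any, lie in one component of $G-X$, so $\dist(r_{t_i},z_i)\le d$. Consequently,
\begin{equation}\label{eq:z}
\dist(v,z_0)\le t_0+d=2d+1
\qquad\text{and}\qquad
\dist(z_i,z_{i+1})\le t_i.
\end{equation}
For the second inequality, note that if the visit defining $z_i$ occurs at step $t_{i+1}$ or later, then $z_{i+1}=z_i$. Otherwise $\dist(z_i,r_{t_{i+1}})\le t_{i+1}-t_i=2^i$, and so $\dist(z_i,z_{i+1})\le2^i+d=t_i$.

We claim that $z_i\in A$ for every pair $(A,i)$ arising in the procedure for $v$. By~\eqref{eq:z}, this holds initially and is preserved by~\ref{op:grow}. It is also preserved by~\ref{op:assign}, because the deleted vertex is occupied by a cop from step $t_i$ on, and thus is not $z_i$. But the procedure ends with $A=\emptyset$, a contradiction.
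\end{proof}

Only the choice of parameters is left.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $d,p,x$, and set
\[
\ell=\bigl\lfloor\sqrt{\log x}\bigr\rfloor-2d-2
\qquad\text{and}\qquad
k=2^\ell .
\]
We show that every connected graph $G$ with a $(d,p)$-cover $X$ of size at most $x$ satisfies
\begin{equation}\label{eq:goal}
\cop(G)\le p+\frac{|X|+3x\log x}{k}.
\end{equation}
This suffices, since $|X|\le x\log x$ and $k\ge2^{\sqrt{\log x}-2d-3}$.

We use induction on $|X|$. If $|X|\le x/k$, then~\eqref{eq:goal} follows from $\cop(G)\le p+|X|$. So assume that $|X|>x/k$. Then $k>1$, so $\ell$ and $k$ are positive integers.

Suppose that some nonempty $Y\subseteq X$ can be guarded by at most $|Y|/k$ cops. For each component $H$ of $G-Y$, the components of $H-X$ are components of $G-X$, so $X\cap V(H)$ is a $(d,p)$-cover of $H$ of size at most $|X|-|Y|$. The induction hypothesis and Observation~\ref{obs:delete} give~\eqref{eq:goal}.

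Otherwise, put $L=\ell+d+1$ and $m=(2k)^{2d+1}$. By Lemma~\ref{lem:reduce}, the diameter of $G$ is less than $2k(d+1)\le2^L$, and $|B_X(v,2d+1)|\le m$ for every vertex $v$. Moreover,
\[
\log\bigl(k^{L+2}m\bigr)=\ell^2+(3d+4)\ell+2d+1\le(\ell+2d+2)^2\le\log x,
\]
so $k^{L+1}m\le x/k<|X|$. Hence Lemma~\ref{lem:greedy} applies, and as $k\le x$ it gives
\[
\cop(G)\le p+\frac{2x\ln x}{k}+1\le p+\frac{3x\log x}{k}.\qedhere
\]
\end{proof}

\section{Conclusion}

Taking $X=V(G)$, the argument also gives a proof of the bound of~\cite{LP12,SS11} for $n$-vertex graphs, in the form $\Oh(n\log n/2^{\sqrt{\log n}})$, that uses no matching theorem and no concentration inequality.

The diameter of the components of $G-X$ entered in two places: it forces long geodesics to meet $X$ often, and it keeps the robber close to the next vertex of $X$ that he visits. Both properties fail when the components are arbitrary trees, although these have cop number $1$. Our proof therefore leaves the following case untouched.

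\begin{problem}
Do $o(x)$ cops suffice in every connected graph that can be turned into a forest by deleting $x$ vertices?
\end{problem}

\end{document}
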